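\documentclass[11pt]{amsart}
\usepackage{geometry,amsthm,amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The orthoplex bound for subspaces of every proportional dimension]{Achieving the orthoplex bound with subspaces\\ of every proportional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthoplex bound certifies the optimality of a packing of $L$-dimensional subspaces in a $K$-dimensional Hilbert space when there are too many subspaces for them to be equidistant. Known packings that meet it come from special structures, such as mutually unbiased bases, Hadamard matrices and difference sets. We show that the bound is achieved for every rational ratio $\alpha=L/K$ in all sufficiently large dimensions, and we determine asymptotically how many subspaces can achieve it. The answer is $(\frac{m}{m-1}-o(1))D$, where $D$ is the dimension of the space of traceless self-adjoint matrices and $m$ is the least size of a tight fusion frame with ratio $\alpha$. This holds for complex spaces without restriction and for real spaces when $K$ and $L$ are even. As a consequence, asymptotically complete sets of mutually unbiased projective measurements with $m$ outcomes exist in all large complex dimensions divisible by $m$, whether or not $m$ is a prime power. The construction combines Singer sets, orthogonal designs and graph packings.
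\end{abstract}

\maketitle

\section{Introduction}

Thirty years ago, Conway, Hardin and Sloane \cite{CHS} asked how $N$ subspaces of dimension $L$ should be placed in $\R^K$ so that their smallest chordal distance is as large as possible. The same question in $\C^K$ arises in frame theory and in the design of quantum measurements \cite{Zauner}. Subtracting a multiple of the identity from each orthogonal projection turns it into a packing problem on a sphere in a Euclidean space of dimension $D=K(K+1)/2-1$ or $D=K^2-1$, respectively. Once $N\ge D+2$, a theorem of Rankin \cite{Rankin} forces two of the points to form an angle of at most $\pi/2$. This is the orthoplex bound. Its value does not depend on $N$, so it solves the packing problem for an entire interval of cardinalities, provided that it is achieved. Two questions follow. For which $K$ and $L$ is this interval non-empty, and where does it end?

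The known answers are tied to special parameters. For lines, the bound is met by maximal sets of mutually unbiased bases, and by the frames that Bodmann and Haas obtained from Singer sets and relative difference sets \cite{BH1}. For $L=K/2$, all $2D$ vertices of an orthoplex can be occupied when $K$ is a power of two \cite{SS,Zauner,BH2}, and Hadamard matrices give further examples \cite{KN}. Other ratios $L/K$ have been reached by combining mutually unbiased bases with block designs \cite{Zauner,BH2,CHST}; see also \cite{King}. The general upper bound is $N\le 2D$, and equality requires $L=K/2$ \cite{BH2}. As far as we know, it was open whether each rational ratio admits even one example.

In this paper, we answer both questions asymptotically for subspaces whose dimension is a fixed proportion of $K$. Let $\alpha\in(0,1)$ be rational, and let $m=m(\alpha)$ be the least number of projections of rank $\alpha K$ that sum to a multiple of the identity in some dimension $K$. We prove that the largest number of subspaces of dimension $L=\alpha K$ achieving the orthoplex bound is
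\[
 \Bigl(\frac{m}{m-1}-o(1)\Bigr)D\qquad (K\to\infty).
\]
In the complex case, $K$ runs through all dimensions for which $L$ is an integer. In the real case, we require $K$ and $L$ to be even. Only the endpoint of the interval is asymptotic: every $N$ between $D+2$ and this endpoint has an exactly optimal packing. The leading constant is sensitive to the arithmetic of $\alpha$. It equals $3/2$ at $\alpha=1/3$ and $4/3$ at $\alpha=2/5$, but $5/4$ at all other rationals close to these two values. The theorem does not apply to lines, for which $L/K$ tends to zero.

Our packings are unions of small, mutually unbiased tight fusion frames. When $\alpha=1/m$, these are projective measurements with $m$ outcomes. We thus obtain an asymptotic solution of the existence problem for maximal sets of mutually unbiased measurements with a fixed number of outcomes, with no prime power hypothesis.

The starting point is an idea from \cite{BH1}: modulate by the characters of a group containing a Singer set, and adjoin a small family to account for what the differences miss. This works for flat vectors, but a projection of prescribed rank need not have off-diagonal entries of equal magnitude. We therefore average the squared entries of many projections, and cancel the resulting cross terms with signs as in the orthogonal designs of Hurwitz and Radon \cite{GS}. The main new step is to produce these signs in all matrix entries simultaneously by a unitary conjugation. The outcome is a family of sparse matrices which nearly spans the space of matrices supported on a graph of bounded degree. A theorem of Kim, K\"uhn, Osthus and Tyomkyn \cite{KKOT} then lets us fill almost all matrix positions with copies of this graph.

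Section~\ref{sec:prelim} contains the definitions, the upper bound and the basic building block. The construction occupies Section~\ref{sec:main}. Section~\ref{sec:mum} gives the consequences for quantum measurements and $2$-designs.

\section{Preliminaries}\label{sec:prelim}

Let $\F$ be $\R$ or $\C$. All projections are orthogonal, and matrices carry the Hilbert-Schmidt inner product $\langle A,B\rangle=\tr(AB^*)$. The traceless self-adjoint $K\times K$ matrices over $\F$ form a real vector space of dimension
\[
 D=\begin{cases} K(K+1)/2-1,&\F=\R,\\ K^2-1,&\F=\C.\end{cases}
\]
A family of projections of rank $L$ is a \emph{tight fusion frame} if its sum is a multiple of the identity. We always assume that $\alpha=L/K$ lies in $(0,1)$. The squared chordal distance between two projections $P,P'$ of rank $L$ is $L-\tr(PP')$, and
\begin{equation}\label{eq:embed}
 \tr(PP')=\frac{L^2}{K}+\langle P-\alpha I,P'-\alpha I\rangle .
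\end{equation}

\begin{thm}[\cite{Rankin,CHS}]
If $N\ge D+2$ and $P_1,\dots,P_N$ are projections of rank $L$ on $\F^K$, then $\max_{i\ne j}\tr(P_iP_j)\ge L^2/K$.
\end{thm}

\begin{defn}
We write $N_\F(L,K)$ for the largest number of projections of rank $L$ on $\F^K$ that satisfy $\tr(P_iP_j)\le L^2/K$ for all $i\ne j$. For rational $\alpha\in(0,1)$, we write $m(\alpha)$ for the least size of a tight fusion frame of rank $\alpha K$ in $\C^K$, with $K$ allowed to vary.
\end{defn}

The orthoplex bound is achieved by $N$ subspaces precisely when $D+2\le N\le N_\F(L,K)$. The cyclic shifts of a coordinate projection show that $m(\alpha)$ is finite, and clearly $m(\alpha)=m(1-\alpha)\ge2$. Its value is known from the work of Kruglyak, Rabanovich and Samoilenko on scalar sums of projections; compare \cite{CFMWZ}. We use the following formula only to make our result explicit, as in Table~\ref{tab:m}.

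\begin{thm}[\cite{KRS1,KRS2}]
We have $m(1/2)=2$ and $m(1/3)=3$. For any other rational $\alpha\in(0,1/2)$, the number $m(\alpha)$ is the least $m\ge4$ such that $\alpha(1-\alpha)\ge 1/m$ or $\alpha$ occurs in the sequence defined by $\beta_1=1/m$ and $\beta_{i+1}=1/(m(1-\beta_i))$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline $\alpha\le 1/2$ & $m(\alpha)$ & $\lim N_\F(\alpha K,K)/D$\\
\hline $1/2$ & $2$ & $2$\\
\hline $1/3$ & $3$ & $3/2$\\
\hline $1/4,\ 3/8,\ 2/5,\ 5/12,\ 3/7,\dots$ & $4$ & $4/3$\\
\hline $1/5,\ 4/15,\ 3/11,\dots$ and all remaining $\alpha>(5-\sqrt5)/10$ & $5$ & $5/4$\\
\hline $1/6,\ 5/24,\ 4/19,\dots$ and all remaining $\alpha>(3-\sqrt3)/6$ & $6$ & $6/5$\\
\hline
\end{tabular}
\medskip
\caption{The smallest values of $m(\alpha)$ and the limits given by Theorem~\ref{thm:main}.}\label{tab:m}
\end{table}

The upper bound combines the standard decomposition of a set of vectors with non-positive inner products with the solution of Horn's problem, whose relevance to fusion frames was observed in \cite{BLR}.

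\begin{thm}\label{thm:upper}
If $m=m(L/K)$, then $N_\F(L,K)\le\frac{m}{m-1}D$.
\end{thm}

\begin{proof}
Let $P_1,\dots,P_N$ be as in the definition of $N_\F(L,K)$. By \eqref{eq:embed}, the matrices $A_i=P_i-\alpha I$ have non-positive inner products. Join $i$ to $j$ if $\langle A_i,A_j\rangle<0$. Different components of this graph span orthogonal spaces. By the Perron-Frobenius theorem, the Gram matrix of a component is either invertible or has a one-dimensional kernel spanned by a positive vector. If $t$ components are of the second kind, then $N\le D+t$.

Consider such a component, say of size $n$. Let $\mathcal K$ be the set of $w\in[0,\infty)^n$ for which there are projections $Q_i$ of rank $L$ on $\C^K$ with $\sum_i w_i(Q_i-\alpha I)=0$. The $n$-tuples of ordered spectra of Hermitian matrices with sum zero form a convex cone \cite{Klyachko,Fulton}. The ordered spectrum of $w_i(Q_i-\alpha I)$ is linear in $w_i\ge0$, so $\mathcal K$ is a convex cone. It is invariant under permutations and contains a positive vector, hence it contains $(1,\dots,1)$. Therefore $n\ge m$. This gives $t\le N/m$ and $N\le D+N/m$.
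\end{proof}

From now on, we fix $\alpha=a/b$ in lowest terms and put $m=m(\alpha)$ and $\omega=e^{2\pi i/m}$. The preceding proof suggests looking for many tight fusion frames of size $m$ whose traceless parts are orthogonal.

\begin{defn}
A \emph{cycle} is a family $(A_c)_{c\in\Z_m}$ of self-adjoint matrices with zero diagonal such that $\sum_cA_c=0$ and each $\alpha I+A_c$ is a projection. Two cycles are \emph{orthogonal} if each member of one is orthogonal to each member of the other.

A \emph{colored set} is a finite set $V$ with a map $h:V\to\Z_m$. A \emph{seed} on $V$ is a real symmetric matrix $B=(B_{vw})_{v,w\in V}$ such that $\alpha I+B$ is a projection and $B_{vw}=0$ whenever $h(v)=h(w)$.
\end{defn}

Taking traces shows that the projections in a cycle on $\F^K$ have rank $\alpha K$, and that a seed satisfies $\|B\|^2=\alpha(1-\alpha)|V|$. Every seed generates the cycle with entries $\omega^{c(h(v)-h(w))}B_{vw}$.

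\begin{ex}
For $\alpha=1/m$, take $V=\Z_m$, let $h$ be the identity, and let all off-diagonal entries of $B$ be $1/m$. The projections in the resulting cycle are those onto the vectors of the Fourier basis.
\end{ex}

To reach all admissible dimensions, we need a seed of the smallest conceivable size. The proof uses the reflections of \cite{KRS1} and the spectral tetris construction of \cite{CFMWZ}.

\begin{prop}\label{prop:seed}
There is a seed $T$ on a colored set with $b$ elements.
\end{prop}

\begin{proof}
Call $x$ \emph{decomposable} on a non-zero, finite-dimensional Hilbert space if $xI$ is a sum of $m$ projections of arbitrary ranks there. Take a tight fusion frame $\sum_{c\in\Z_m}P_c=m\alpha I$ and put $P=\bigoplus_cP_c$ on $\C^m\otimes\C^K$. If $E_i$ is the projection onto $f_i\otimes\C^K$, where $(f_i)$ is the Fourier basis, then $E_iPE_i=\alpha E_i$. Thus the operators $\alpha^{-1}PE_iP$ are projections with sum $\alpha^{-1}P$, and $1/\alpha$ is decomposable on the range of $P$.

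We claim that any decomposable $x=r/s$ in lowest terms is decomposable on $\R^s$, and argue by induction on $r+s$. Necessarily $x=0$ or $1\le x\le m$. The claim is obvious for integers, so assume $s\ge2$. If $x>m/2$, complementing each projection reduces the claim to the one for $m-x$.

Suppose that $1<x<2$. Given a decomposition in dimension $n$, list orthonormal bases of the $m$ ranges. Their Gram matrix $G$ has size $xn$ and identity blocks on its diagonal, and $G/x$ is a projection of rank $n$. Hence $(xI-G)/(x-1)$ is the Gram matrix of $m$ orthonormal sets that decompose $x/(x-1)$ in dimension $(x-1)n$. This operation applies to any $x>1$ and preserves real matrices. By induction, $x/(x-1)=r/(r-s)$ is decomposable on $\R^{r-s}$, and a second application decomposes $x$ on $\R^s$.

In the remaining case, $2<x\le m/2$, so $m\ge5$ and $\lceil x\rceil+2\le m$. Let $(e_i)$ be the canonical basis of $\R^s$ and let $t_i$ be the fractional part of $ix$. Take the unit vectors
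\[
 \sqrt{t_i/2}\,e_i\pm\sqrt{1-t_i/2}\,e_{i+1}\qquad(1\le i<s),
\]
together with $\lfloor x\rfloor$ copies of $e_1$ and $\lfloor ix\rfloor-\lfloor(i-1)x\rfloor-2$ copies of $e_i$ for $2\le i\le s$. Their rank-one projections sum to $xI$. Their supports are intervals, and each coordinate lies in at most $\lceil x\rceil+2$ of them. Greedy coloring from left to right splits the vectors into $m$ sets with disjoint supports within each set. This proves the claim.

Finally, decompose $x=b/a$ on $\R^a$ and form the $b\times b$ Gram matrix $G$ as above. Color each vector by the projection it belongs to, and put $T=\alpha(G-I)$.
\end{proof}

\section{Families of orthoplex-bound achieving fusion frames}\label{sec:main}

Our goal is to construct $(1-o(1))D/(m-1)$ pairwise orthogonal cycles. A matrix is \emph{supported} on a graph $H$ if its non-zero entries occur only at edges of $H$, and $e(H)$ denotes the number of edges. Throughout, $j$ ranges over $\Z_m\setminus\{0\}$, and a vector $(e_j)$ is \emph{symmetric} if $e_j=e_{-j}$.

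\begin{defn}
Let $V$ be a colored set, let $\Gamma$ be a finite abelian group, and let $\ell:V\to\Gamma$ be a labeling. The \emph{profile} of a seed $B$ on $V$ is the function
\[
 W_B(j,g)=\sum_{\substack{h(v)-h(w)=j\\ \ell(v)-\ell(w)=g}}B_{vw}^2 .
\]
\end{defn}

The Fourier transform of the profile gives the inner products between the modulations of $B$ by characters of $\Z_m\times\Gamma$. We therefore want profiles that are almost constant, using barely more than one matrix entry for each pair $(j,g)$.

\subsection{A difference set construction: profiles that are flat outside a subgroup}

In the next proposition, the freedom to vary the numbers $e_j$ is what eventually removes all divisibility conditions on $K$ beyond those in the introduction.

\begin{prop}\label{prop:profile}
For each $\epsilon>0$, there are a graph $H$ on a colored set $V$ with $b$ dividing $|V|$, a labeling $\ell:V\to\Gamma$, a subgroup $R\subset\Gamma$, an integer $\kappa\ge1$ and a number $e^*\in(0,1]$ with the following properties.
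\begin{enumerate}
\item $|R|\le\epsilon|\Gamma|$ and $2e(H)\le(1+\epsilon)(m-1)|\Gamma|$.
\item For every symmetric vector $(e_j)$ sufficiently close to $(e^*,\dots,e^*)$, there are $2^\kappa$ seeds supported on $H$ whose mean profile is
\[
 W(j,g)=\lambda_j-e_j1_R(g),\qquad\text{where}\quad \lambda_j=\frac1{|\Gamma|}\Bigl(\frac{\alpha(1-\alpha)|V|}{m-1}+|R|e_j\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a balanced seed.} For a permutation $\pi$ of $\Z_m$, let $T_\pi$ be the seed $T$ of Proposition~\ref{prop:seed} with the coloring $\pi\circ h$, and put $\widetilde T=\bigoplus_\pi T_\pi$. Each color class of $\widetilde T$ has $k=b\,(m-1)!\ge2$ elements, and all blocks between two different colors have the same norm.

The shift $\pi\mapsto\pi+1$ permutes the summands, preserves the matrix $\widetilde T$, and raises every color by one. We call its orbits on the index set \emph{columns}. A column contains each color once and meets each summand at most once. In particular, $\widetilde T$ vanishes on pairs in the same column.

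\emph{Step 2: the labeled graph.} By Dirichlet's theorem, there is a prime $q\ge 2m$ with $q\equiv-1\pmod k$ that is so large that $\nu=q^2+q+1$ satisfies
\[
 \nu\ge1/\epsilon\qquad\text{and}\qquad (q+1)^2+2mk^2\le(1+\epsilon)\nu .
\]
Singer's theorem \cite{Singer} provides $d_0,\dots,d_q\in\Z_\nu$ such that each non-zero element of $\Z_\nu$ is $d_p-d_{p'}$ for exactly one pair $(p,p')$.

Let $S=\Z_m[z]/(f)$, where $f$ is monic and irreducible modulo each prime divisor of $m$. Distinct polynomials of degree less than $\deg f$ with coefficients in $\{0,1\}$ differ by a unit of $S$. Choosing $\deg f$ large, we obtain $|S|>2mkq$ and elements $u_0,\dots,u_q\in S$ whose differences are units. Put $R=S^2$ and $\Gamma=\Z_\nu\times R$. We identify $R$ with $\{0\}\times R$, and $\Z_m$ with the subgroup of $R$ generated by $(1,0)$.

Each component of $H$ is a complete $m$-partite graph whose parts are its color classes. There are two kinds.

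For each $\beta$ in a set of coset representatives of $\Z_m$ in $R$, there is a \emph{main} component. Its vertices are $(i,p)\in\Z_m\times\{0,\dots,q\}$, with color $i$ and label $(d_p,u_p(\beta+i))$. We call two vertices with the same $p$ a \emph{vertical} pair. The labels of $(i+j,p)$ and $(i,p')$ differ by
\[
 \bigl(d_p-d_{p'},\ (u_p-u_{p'})(\beta+i)+u_pj\bigr).
\]
Thus, for fixed $j$, the non-vertical pairs in all main components realize every element of $\Gamma\setminus R$ exactly once. The vertical pairs have differences in $R$.

For $\sigma\in\{0,1\}$, there is an \emph{auxiliary} component. Its vertices of color $i$ are labeled by the elements of the line $\Lambda_{i+\sigma m}=\{(s,u_{i+\sigma m}s):s\in S\}\subset R$, each used $k$ times, where $0\le i<m$. Any two of these $2m$ lines are complementary in $R$. Hence the label differences between two color classes are uniformly distributed on $R$.

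The main and auxiliary components have $(q+1)|S|^2$ and $2mk|S|$ vertices in total, and both numbers are multiples of $b$. Moreover, $2e(H)=(m-1)|R|((q+1)^2+2mk^2)$, which proves (1).

\emph{Step 3: two polytopes.} Place a direct sum of copies of $\widetilde T$ on each component. On the main components, do this in the same way for all $\beta$, with the columns being the sets of constant $p$. A \emph{placement} is any seed obtained from this initial one by permuting vertices within the color classes of each component. The convex hull of the profiles of all placements is a Minkowski sum $\mathcal P=\mathcal P_1+\mathcal P_2$ of main and auxiliary contributions. By Step 1, every $W\in\mathcal P_i$ satisfies $\sum_gW(j,g)=M_i$ for all $j$, where
\[
 M_1=\frac{\alpha(1-\alpha)}{m-1}(q+1)|S|^2,\qquad M_2=\frac{\alpha(1-\alpha)}{m-1}\,2mk|S| .
\]
Below, interior points are always relative to the affine hull. The average over all placements is an interior point of each polytope.

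We first examine $\mathcal P_1$. Let $\eta_j$ be the probability distribution on $R$ of the label differences of vertical pairs with color difference $j$. For a symmetric vector $s=(s_j)$, define
\[
 W_s(j,g)=\begin{cases}\dfrac{M_1-s_j}{(\nu-1)|R|},&g\notin R,\\[2mm] s_j\eta_j(g),&g\in R.\end{cases}
\]
Take a placement that is the same on all main components, and average it over the permutations of $p$ and the shifts of $i$. Shifted placements are again placements, because the initial one is shift invariant. The averaged profile is $W_s$, where $s_j$ is the sum of the squared entries on vertical pairs with color difference $j$.

The initial placement gives $s=0$. For any $j$, it has a non-zero entry between $(j,p)$ and $(0,p')$ for some $p\ne p'$. By shift invariance, the summand containing $(0,p)$ meets column $p'$ in $(-j,p')$. Exchanging $(0,p)$ and $(0,p')$ therefore gives a non-zero vector $s$ supported on $\{j,-j\}$. By convexity, $W_s\in\mathcal P_1$ for all small symmetric $s\ge0$. The average over all placements is $W_{\bar s}$ with $\bar s_j=M_1/(q+1)$. Mixing with this point shows that $W_s$ is interior to $\mathcal P_1$ whenever $s$ is small and all $s_j>0$.

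Next, the average over all placements in $\mathcal P_2$ is the constant $M_2/|R|$ on $R$. We claim that the differences of points of $\mathcal P_2$ span the space $\mathcal Z$ of real functions $\Phi$ on $(\Z_m\setminus\{0\})\times R$ with $\Phi(-j,-g)=\Phi(j,g)$ and $\sum_g\Phi(j,g)=0$. They lie in $\mathcal Z$, so suppose that $\Phi\in\mathcal Z$ is orthogonal to all of them.

Fix $j$ and $\sigma$. In the seed on auxiliary component $\sigma$, choose indices $v,w$ of colors $j,0$ with a non-zero entry between them. Choose $v',w'$ of the same respective colors in two further, distinct copies of $\widetilde T$. A placement can give $v,v'$ any labels $x,x'\in\Lambda_{j+\sigma m}$ and $w,w'$ any labels $y,y'\in\Lambda_{\sigma m}$. Take the mixed second difference of $\langle\Phi,W_B\rangle$ under the exchanges $v\leftrightarrow v'$ and $w\leftrightarrow w'$. Only the entry between $v$ and $w$ survives, so
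\[
 \Phi(j,x-y)-\Phi(j,x'-y)-\Phi(j,x-y')+\Phi(j,x'-y')=0 .
\]
Consequently, any character in the Fourier support of $\Phi(j,\cdot)$ is trivial on $\Lambda_{j+\sigma m}$ or on $\Lambda_{\sigma m}$. This holds for both values of $\sigma$, so the character is trivial on two complementary lines, and hence on $R$. Thus $\Phi(j,\cdot)$ is constant, and $\Phi=0$ as claimed.

It follows that $M_2/|R|+s_j(1/|R|-\eta_j(g))$ is interior to $\mathcal P_2$ for small $s$. If all $s_j>0$, adding $W_s$ gives the interior point $\lambda_j-e_j1_R(g)$ of $\mathcal P$, where
\[
 \lambda_j=\frac{M_1-s_j}{(\nu-1)|R|},\qquad e_j=\lambda_j-\frac{M_2+s_j}{|R|}.
\]
Summing over $g$ gives the formula for $\lambda_j$ in (2). The map $s_j\mapsto e_j$ is affine and invertible, and its value at $0$ lies in $(0,1)$ because $|S|>2mkq$. Let $e^*$ correspond to a small positive value of $s_j$. For $(e_j)$ in a small closed neighborhood of $(e^*,\dots,e^*)$, the profiles in (2) form a compact subset $\mathcal C$ of the interior of $\mathcal P$.

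\emph{Step 4: equal weights.} It remains to write each point of $\mathcal C$ as an average of $2^\kappa$ profiles. This is an elementary variant of the averaging theorem in \cite{SZ}. Suppose that two placements $B,B'$ differ by a transposition of $v$ and $v'$. Conjugating $B$ by the rotations through $\pm\phi$ in the $(v,v')$-plane gives two seeds supported on $H$, with mean profile $\cos^2\!\phi\,W_B+\sin^2\!\phi\,W_{B'}$. Thus each point of the segment from $W_B$ to $W_{B'}$ is an average of two profiles.

List all these segments, with repetitions so that their number $r$ is a power of two, and let $\mathcal Q$ be $1/r$ times their Minkowski sum. Transpositions connect all placements, so $\mathcal Q$ and $\mathcal P$ have the same affine hull. Fix an interior point $Q_0$ of $\mathcal Q$. By compactness, there is a negative power $t$ of two with $\mathcal C\subset tQ_0+(1-t)\mathcal P$.

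Given $W\in\mathcal C$, write $W=tQ_0+\sum_Bc_BW_B$ with $c_B\ge0$ and $\sum_Bc_B=1-t$. Round the $c_B$ to non-negative multiples of $2^{-\kappa}$ with the same sum. If $\kappa$ is large, independently of $W$, the error can be absorbed by replacing $Q_0$ with another point of $\mathcal Q$. That point is an average of $2r$ profiles. Once $t/(2r)$ is a multiple of $2^{-\kappa}$, so are all the weights, and (2) follows.
\end{proof}

\subsection{An orthogonal design: from mean profiles to cycles}

A direct sum of $2^\kappa$ seeds uses $2^\kappa$ times as many matrix entries as a single seed. To compensate, we must produce correspondingly more cycles. We do so by permuting the summands. The following lemma supplies the signs that make the permuted versions orthogonal.

\begin{lemma}\label{lem:signs}
Let $V$ and $Y$ be finite sets with at least two elements, and let $\theta_v$, $v\in V$, be distinct elements of a finite field $\mathbb E$ of characteristic two. There are a non-zero finite $\mathbb E$-vector space $X$, a biadditive pairing $[\cdot,\cdot]:X\times X\to\Z_2$ and elements $f_v^y,g_v^y\in X$ such that, for all $v\ne w$ in $V$ and $y\ne y'$ in $Y$,
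\[
 \bigl[\,f_v^y+f_w^y+f_v^{y'}+f_w^{y'},\ (\theta_v+\theta_w)^{-1}(g_v^y+g_w^y+g_v^{y'}+g_w^{y'})\,\bigr]=1 .
\]
\end{lemma}

\begin{proof}
Order $V$ and $Y$, and let $X$ have one coordinate for each quadruple $(v,w,y,y')$ with $v<w$ and $y<y'$. Define the pairing as the absolute trace of the dot product, and choose $\xi\in\mathbb E$ of trace one. In the coordinate $(v,w,y,y')$, let $f_v^y$ have entry $1$, let $g_w^{y'}$ have entry $\xi(\theta_v+\theta_w)$, and let all the other vectors have entry $0$.

The displayed pairing involves sums over the four corners of a rectangle in $V\times Y$. The coordinate $(v,w,y,y')$ contributes only if both $(v,y)$ and $(w,y')$ are corners. Exactly one coordinate has this property, and it contributes the trace of $\xi$.
\end{proof}

To treat both fields together, put $\rho=1$ if $\F=\C$ and $\rho=2$ if $\F=\R$. In the real case, we identify $\C^n$ with $\R^{2n}$ by taking real and imaginary parts. This doubles the inner products of Hermitian matrices and replaces each edge of a supporting graph by four edges.

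\begin{prop}\label{prop:design}
Let $H,V,\Gamma,R,\kappa$ be as in Proposition~\ref{prop:profile}. There is a power of two $\Delta$, depending only on $|V|$ and $\kappa$, with the following property. Let $n>|V|$ be prime, put $\mu=2^\kappa\Delta n$, and let $(e_j)$ and $(\lambda_j)$ be as in Proposition~\ref{prop:profile}(2). Then there are cycles $A^{\iota,\chi}$ on $\F^{\rho\mu|V|}$, indexed by $\rho\mu\Delta$ values of $\iota$ and all characters $\chi$ of $\Gamma$, such that
\begin{equation}\label{eq:gram}
 \langle A^{\iota,\chi}_c,A^{\iota',\chi'}_{c'}\rangle
 =\rho\mu\,\delta_{\iota,\iota'}\sum_j\omega^{(c-c')j}\Bigl(|\Gamma|\lambda_j\,\delta_{\chi,\chi'}-|R|e_j\,\delta_{\chi|_R,\chi'|_R}\Bigr).
\end{equation}
All are supported on one graph with at most $\rho^2\mu\Delta\,e(H)$ edges and maximum degree at most $\rho\Delta|V|$.
\end{prop}

\begin{proof}
Index the seeds from Proposition~\ref{prop:profile} as $B^y$, $y\in Y=\Z_2^\kappa$. Apply Lemma~\ref{lem:signs} with any field of characteristic two that has at least $|V|$ elements, and put $\Delta=|X|$. Let $S_x$ be translation by $x$ on $\C^X$, and let $Z=\operatorname{diag}(e^{2\pi ip/n})_{p\in\Z_n}$. We identify $V$ with $\{1,\dots,|V|\}$ when it occurs in exponents.

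For $(y_0,x,z)\in Y\times X\times\Z_n$, define a matrix $A_c$ with $V\times V$ blocks acting on $\C^Y\otimes\C^X\otimes\C^n$ by
\[
 (A_c)_{vw}=\omega^{c(h(v)-h(w))}\chi(\ell(v)-\ell(w))\bigoplus_{y\in Y}B^{y+y_0}_{vw}\,U_v^{y+y_0}(U_w^{y+y_0})^*,
\]
where
\[
 U_v^u=(-1)^{[f_v^u,x]}\,S_{\theta_vx+g_v^u}\otimes Z^{vz}.
\]
Each $A_c$ is unitarily equivalent to a direct sum of seeds, its diagonal blocks vanish, and $\sum_cA_c=0$. So these matrices form a cycle.

Fix $v\ne w$ and abbreviate $\theta=\theta_v+\theta_w$, $f^u=f^u_v+f^u_w$ and $g^u=g_v^u+g_w^u$. We compute the inner product of the direct sums in $(A_c)_{vw}$ for two triples $(y_0,x,z)$ and $(y_0',x',z')$. It vanishes if $z\ne z'$, because $v-w$ is invertible modulo $n$. For $z=z'$, it equals
\[
 n\Delta\sum_{y\in Y}B^u_{vw}B^{u'}_{vw}\,(-1)^{[f^u,x]+[f^{u'},x']}\;\delta_{\theta(x+x'),\,g^u+g^{u'}},\qquad u=y+y_0,\quad u'=y+y_0'.
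\]
If $y_0\ne y_0'$, then the involution $y\mapsto y+y_0+y_0'$ has no fixed points and exchanges $u$ with $u'$. It multiplies each non-zero term by
\[
 (-1)^{[f^u+f^{u'},\,x+x']}=(-1)^{[f^u+f^{u'},\,\theta^{-1}(g^u+g^{u'})]}=-1,
\]
so the sum vanishes. If $y_0=y_0'$, the expression is $\delta_{x,x'}\,n\Delta\sum_u(B^u_{vw})^2$.

Summing over $v$ and $w$, we see that different triples give orthogonal cycles. For equal triples, the inner product is
\[
 \mu\sum_{j,g}W(j,g)\,\omega^{(c-c')j}\chi(g)\overline{\chi'(g)} .
\]
Inserting $W(j,g)=\lambda_j-e_j1_R(g)$ and passing to $\F$ gives \eqref{eq:gram} for these $\mu$ triples.

We now gain the further factor $\rho\Delta$. Let $\mathcal O$ be the group of operators on $\C^Y\otimes\C^X\otimes\C^n$ generated by the multiplications by characters of $X$ and, if $\F=\R$, by complex conjugation. It is elementary abelian of order $\rho\Delta\ge|V|$. Write it as $\{O(\zeta):\zeta\in\mathbb E'\}$, where $\mathbb E'$ is a field of that order and $O(\zeta+\zeta')=O(\zeta)O(\zeta')$. Choose distinct $\theta_v'\in\mathbb E'$. For each $\zeta\in\mathbb E'$, conjugate all the above cycles by $\bigoplus_vO(\theta'_v\zeta)$. This preserves cycles and the inner products for a fixed $\zeta$.

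Before conjugation, all blocks lie in the complex span $\mathcal W$ of the operators $E\otimes S_x\otimes E'$ with $E,E'$ diagonal. The group $\mathcal O$ normalizes $\mathcal W$, so afterwards the $(v,w)$-block lies in $\mathcal W\,O((\theta'_v+\theta'_w)\zeta)$. The spaces $\mathcal WO$, $O\in\mathcal O$, are pairwise orthogonal. Indeed, a translation times a non-trivial character has trace zero, and conjugate-linear operators are orthogonal to linear ones when regarded as real matrices. Hence different $\zeta$ give orthogonal cycles, and \eqref{eq:gram} holds with $\iota=(y_0,x,z,\zeta)$.

Finally, a non-zero entry joins complex coordinates $(v,y,\xi,p)$ and $(w,y,\xi',p)$ with $vw$ an edge of $H$. This gives the stated bounds on the supporting graph.
\end{proof}

\subsection{Completing and packing the cycles: $N=(\frac m{m-1}-o(1))D$}

The second term in \eqref{eq:gram} depends only on $\iota$ and the restriction of $\chi$ to the small subgroup $R$. We cancel it by adjoining a direct summand. Relatively few such summands are needed, so a wasteful construction suffices.

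\begin{lemma}\label{lem:rest}
Let $n',J\to\infty$ with $J=O(n')$. For large $n'$, there are $J$ pairwise orthogonal cycles on $\C^{bn'}$, each of which satisfies
\[
 \langle C_c,C_{c'}\rangle=\sum_j\tau_j\,\omega^{(c-c')j},\qquad \tau_j=\tau_{-j}=\frac{\alpha(1-\alpha)b}{m-1}\,n'+O(1),
\]
where the $\tau_j$ depend only on $T$ and $n'$. They are supported on a graph of bounded degree with at most $b^2n'+2\,m!\,b^3J$ edges.
\end{lemma}

\begin{proof}
Write $n'=\sum_\pi n_\pi$ with $|n_\pi-n'/m!|\le1$, where $\pi$ runs over the permutations of $\Z_m$. Fix $\pi$, and let $\Sigma$ and $Z$ be the cyclic shift and the basic modulation on $\C^{n_\pi}$. For integers $0\le r,s<\lfloor n_\pi/b\rfloor$, conjugate the cycle generated by $T_\pi\otimes I_{n_\pi}$ with $\bigoplus_{v=1}^b\Sigma^{vr}Z^{vs}$. Its $(v,w)$-block becomes a multiple of $\Sigma^{(v-w)r}Z^{(v-w)s}$. Since $0<|v-w|<b$ for each non-zero block, different pairs $(r,s)$ give orthogonal cycles.

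For large $n'$, we can choose $J$ pairs that use at most $1+2bJ/n_\pi$ values of $r$. This number is bounded, and each value contributes a graph of degree at most $b$ on $bn_\pi$ vertices. Now enumerate the chosen pairs for every $\pi$ and take direct sums over $\pi$. Then $\tau_j$ is the sum of the squared entries of $\bigoplus_\pi T_\pi\otimes I_{n_\pi}$ with color difference $j$. Up to a bounded number of summands, this seed is a direct sum of copies of $\widetilde T$, which gives the estimate for $\tau_j$.
\end{proof}

The last ingredient is the case of complete host graphs in \cite[Theorem 1.2]{KKOT}.

\begin{thm}[\cite{KKOT}]\label{thm:kkot}
For every $\epsilon>0$ and $d\in\mathbb N$, the following holds for all large $K$. If $G$ is a graph on $K$ vertices with maximum degree at most $d$ and $t\,e(G)\le(1-\epsilon)\binom K2$, then the complete graph on $K$ vertices contains $t$ edge-disjoint copies of $G$.
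\end{thm}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1)$ be rational and $m=m(\alpha)$. Let $K\to\infty$ through the integers for which $L=\alpha K$ is an integer and, if $\F=\R$, both $K$ and $L$ are even. Then there are $(1-o(1))D/(m-1)$ pairwise orthogonal cycles on $\F^K$, in each of which
\begin{equation}\label{eq:obtuse}
 \frac{\langle A_c,A_{c'}\rangle}{\|A_c\|\,\|A_{c'}\|}=-\frac1{m-1}+o(1)\qquad(c\ne c'),
\end{equation}
with a uniform error term. Consequently,
\[
 N_\F(L,K)=\Bigl(\frac m{m-1}-o(1)\Bigr)D .
\]
\end{thm}

\begin{proof}
Fix $\epsilon\in(0,1)$ and the data of Propositions~\ref{prop:profile} and \ref{prop:design}. The constants in $O_\alpha(\cdot)$ below depend only on $\alpha$. Put
\[
 \gamma=\frac{(m-1)|R|e^*}{\alpha(1-\alpha)b}.
\]
The ratio of consecutive primes tends to one, so we can choose a prime $n=n(K)$ such that $\mu=2^\kappa\Delta n$ satisfies $\rho\mu(|V|+b\gamma)/K\to1$. Both $K/\rho$ and $|V|$ are multiples of $b$. Hence
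\[
 K/\rho=\mu|V|+bn'
\]
for an integer $n'$, and $n'/\mu\to\gamma$.

Apply Lemma~\ref{lem:rest} with $J=\rho\mu\Delta|R|$ and regard its cycles as matrices over $\F$. Index them as $C^{\iota,\psi}$, where $\iota$ is as in Proposition~\ref{prop:design} and $\psi$ is a character of $R$. The numbers $e_j=\tau_j/(\mu|R|)$ form a symmetric vector and converge to $e^*$. For large $K$, Proposition~\ref{prop:design} therefore provides cycles $A^{\iota,\chi}$ for exactly these $e_j$. Define cycles on $\F^K$ by
\[
 \widehat A^{\iota,\chi}_c=A^{\iota,\chi}_c\oplus C_c^{\iota,\chi|_R}.
\]
The second summand cancels the second term of \eqref{eq:gram}, leaving
\[
 \langle\widehat A^{\iota,\chi}_c,\widehat A^{\iota',\chi'}_{c'}\rangle=\rho\mu|\Gamma|\,\delta_{\iota,\iota'}\delta_{\chi,\chi'}\sum_j\lambda_j\,\omega^{(c-c')j}.
\]
We have thus constructed $\mathcal N=\rho\mu\Delta|\Gamma|$ pairwise orthogonal cycles. The $\lambda_j$ converge to a common positive limit, which gives \eqref{eq:obtuse}.

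These cycles are supported on a graph $G$ whose degree is bounded independently of $K$. By Proposition~\ref{prop:profile}(1), the first summands require at most $(1+\epsilon)\rho(m-1)\mathcal N/2$ edges. Since $e^*\le1$, we have $n'=O_\alpha(\mu|R|)=O_\alpha(J)$ for large $K$, and $J\le\epsilon\mathcal N$. So the second summands require $O_\alpha(\epsilon\mathcal N)$ edges, and
\[
 e(G)\le(1+O_\alpha(\epsilon))\,\frac{\rho(m-1)\mathcal N}2 .
\]

By Theorem~\ref{thm:kkot}, there are $\lfloor(1-\epsilon)\binom K2/e(G)\rfloor$ edge-disjoint copies of $G$ on the $K$ coordinates. Transport the $\mathcal N$ cycles to each copy by a permutation matrix. Cycles on different copies have disjoint supports, so they are orthogonal. Because $e(G)=O(K)$ and $D=(1+o(1))K^2/\rho$, the total number of cycles is at least $(1-O_\alpha(\epsilon))D/(m-1)$ for large $K$. Letting $\epsilon$ tend to zero sufficiently slowly with $K$ proves the first assertion.

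For large $K$, the inner products in \eqref{eq:obtuse} are negative. By \eqref{eq:embed}, the projections $\alpha I+A_c$ from all these cycles satisfy $\tr(PP')\le L^2/K$. This gives the lower bound on $N_\F(L,K)$, and Theorem~\ref{thm:upper} gives the upper bound.
\end{proof}

\begin{cor}
Let $\epsilon>0$, and let $K$ be sufficiently large and as in Theorem~\ref{thm:main}. For every $N$ with
\[
 D+2\le N\le\Bigl(\frac m{m-1}-\epsilon\Bigr)D,
\]
the best packing of $N$ subspaces of dimension $L$ in $\F^K$ has minimal squared chordal distance exactly $L(K-L)/K$. If $m$ divides $N$, then an optimal packing can be chosen to be a tight fusion frame. For $N>\frac m{m-1}D$, the optimal distance is strictly smaller.
\end{cor}

\begin{proof}
Select $N$ of the projections constructed above, taking whole cycles if $m$ divides $N$. The last statement follows from Theorem~\ref{thm:upper} and the compactness of the Grassmannian.
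\end{proof}

\section{Mutually unbiased measurements and approximate $2$-designs}\label{sec:mum}

We close with the meaning of these packings for quantum state determination.

\begin{defn}
A \emph{projective measurement with $m$ equal outcomes} on $\C^K$ is a family of $m$ projections of rank $K/m$ with sum $I$. Two such measurements $(P_c)$ and $(P'_c)$ are \emph{mutually unbiased} if $\tr(P_cP'_{c'})=K/m^2$ for all $c,c'$.
\end{defn}

This is the trace condition that appears in Zauner's affine quantum designs \cite{Zauner} and in \cite{BH2}. For $m=K$, it describes mutually unbiased bases. Each measurement determines $m-1$ of the $K^2-1$ real parameters of a state, and unbiased measurements determine orthogonal sets of parameters. Hence there are at most $(K^2-1)/(m-1)$ of them.

\begin{thm}
Fix any integer $m\ge2$. As $K\to\infty$ through the multiples of $m$, the largest number of mutually unbiased projective measurements with $m$ equal outcomes on $\C^K$ is
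\[
 (1-o(1))\,\frac{K^2-1}{m-1}.
\]
\end{thm}

\begin{proof}
Fewer than $m$ subspaces of dimension $K/m$ cannot span $\C^K$, so $m(1/m)=m$. For $\alpha=1/m$, the projections in a cycle sum to $I$. By \eqref{eq:embed}, orthogonal cycles give mutually unbiased measurements, and Theorem~\ref{thm:main} applies.
\end{proof}

For a general ratio, consider a tight fusion frame $P_1,\dots,P_N$ and let $E_i$ be the unit vector in the direction of $P_i-\alpha I$. Zauner's generalized Sidelnikov inequality \cite{Zauner,BH2} can be written as
\[
 \sum_{i,i'}\langle E_i,E_{i'}\rangle^2\ge\frac{N^2}D,
\]
with equality exactly for Grassmannian $2$-designs. Our optimal packings saturate this bound asymptotically.

\begin{cor}
The tight fusion frame formed by all the cycles in Theorem~\ref{thm:main} satisfies
\[
 \sum_{i,i'}\langle E_i,E_{i'}\rangle^2=(1+o(1))\frac{N^2}D .
\]
\end{cor}

\begin{proof}
For fixed $i$, only the members of its own cycle contribute. By \eqref{eq:obtuse}, their contribution is $1+\frac1{m-1}+o(1)$, which equals $(1+o(1))N/D$.
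\end{proof}

\begin{thebibliography}{99}

\bibitem{BH1} B. G. Bodmann and J. Haas, \emph{Achieving the orthoplex bound and constructing weighted complex projective 2-designs with Singer sets}, Linear Algebra Appl. 511 (2016), 54--71.

\bibitem{BH2} B. G. Bodmann and J. I. Haas, \emph{Maximal orthoplectic fusion frames from mutually unbiased bases and block designs}, Proc. Amer. Math. Soc. 146 (2018), 2601--2616.

\bibitem{BLR} M. Bownik, K. Luoto and E. Richmond, \emph{A combinatorial characterization of tight fusion frames}, Pacific J. Math. 275 (2015), 257--294.

\bibitem{CFMWZ} P. G. Casazza, M. Fickus, D. G. Mixon, Y. Wang and Z. Zhou, \emph{Constructing tight fusion frames}, Appl. Comput. Harmon. Anal. 30 (2011), 175--187.

\bibitem{CHST} P. G. Casazza, J. I. Haas, J. Stueck and T. T. Tran, \emph{Constructions and properties of optimally spread subspace packings via symmetric and affine block designs and mutually unbiased bases}, arXiv:1806.03549.

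\bibitem{CHS} J. H. Conway, R. H. Hardin and N. J. A. Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. 5 (1996), 139--159.

\bibitem{Fulton} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{GS} A. V. Geramita and J. Seberry, \emph{Orthogonal Designs: Quadratic Forms and Hadamard Matrices}, Marcel Dekker, New York, 1979.

\bibitem{KKOT} J. Kim, D. K\"uhn, D. Osthus and M. Tyomkyn, \emph{A blow-up lemma for approximate decompositions}, Trans. Amer. Math. Soc. 371 (2019), 4655--4742; arXiv:1604.07282.

\bibitem{King} E. J. King, \emph{Constructing subspace packings from other packings}, arXiv:1902.07145.

\bibitem{Klyachko} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) 4 (1998), 419--445.

\bibitem{KN} T. Koc\'ak and M. Niepel, \emph{Families of optimal packings in real and complex Grassmannian spaces}, J. Algebraic Combin. 45 (2017), 129--148.

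\bibitem{KRS1} S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samoilenko, \emph{On sums of projections}, Funct. Anal. Appl. 36 (2002), 182--195.

\bibitem{KRS2} S. Kruglyak, V. Rabanovich and Yu. Samoilenko, \emph{Decomposition of a scalar matrix into a sum of orthogonal projections}, Linear Algebra Appl. 370 (2003), 217--225.

\bibitem{Rankin} R. A. Rankin, \emph{The closest packing of spherical caps in $n$ dimensions}, Proc. Glasgow Math. Assoc. 2 (1955), 139--144.

\bibitem{SZ} P. D. Seymour and T. Zaslavsky, \emph{Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. 52 (1984), 213--240.

\bibitem{SS} P. W. Shor and N. J. A. Sloane, \emph{A family of optimal packings in Grassmannian manifolds}, J. Algebraic Combin. 7 (1998), 157--163.

\bibitem{Singer} J. Singer, \emph{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. 43 (1938), 377--385.

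\bibitem{Zauner} G. Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie}, Ph.D. thesis, Universit\"at Wien, 1999.

\end{thebibliography}

\end{document}
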